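\documentclass[peerreview]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ent}[3]{\langle #1|#2|#3\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
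\newcommand{\ba}{\bm{a}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bga}{\bm{\gamma}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bpi}{\bm{\pi}}

\begin{document}

\title{Quantum Codes for Correcting a Deletion or a Burst of\\ Deletions with Redundancy $\log n+O(\log\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correcting one deletion in a classical word of length $n$ costs $\log n+O(1)$ redundant bits. The corresponding cost for quantum information has remained unknown. In this paper, we determine it up to an additive $O(\log\log n)$ term. We first prove a sphere-packing bound for quantum deletion codes that also covers degenerate codes. We then show that quantum codes supported on a classical single-deletion code need redundancy $2\log n-O(\log\log n)$. Finally, for every fixed local dimension and every fixed $t$, we construct quantum codes that exactly correct a burst of at most $t$ deletions with redundancy $\log n+O(\log\log n)$. The leading term is optimal for every $t\ge1$.
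\end{abstract}

\section{Introduction}

A quantum deletion removes one qudit from a block, and the receiver is not told which one. This error model, studied in~\cite{leahy,nakayama}, describes the loss of a particle together with the loss of synchronization. For classical words, the Varshamov--Tenengol'ts codes and Levenshtein's sphere-packing bound show that the least redundancy needed for one deletion is $\log n+O(1)$~\cite{lev66,ten}. It is natural to ask for the quantum counterpart of this theorem.

Both directions of the question present new difficulties. A quantum decoder must find the error without learning anything about the message. A classical decoder, however, locates a deletion only up to the run that contains it, and so it learns the length of that run. In the other direction, quantum codes may be degenerate, meaning that different errors may act identically on the code. The usual packing argument then fails. For errors at fixed positions this issue is treated in~\cite{zhangchen}, but a deletion code need not correct such errors.

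Earlier work has concentrated on short codes and on the code rate. The first single-deletion codes had eight and four qubits~\cite{nakayama,four}. Permutation-invariant codes correct several deletions~\cite{ouyang,shibayama,aab23}, but their dimension is polynomial in $n$. Matsumoto and Hagiwara obtained codes of positive rate~\cite{matsumoto}. Hagiwara built quantum codes from partitions of classical deletion codes~\cite{hagiwara22}, and reached rates tending to one by placing markers between the symbols of a quantum Reed--Solomon code~\cite{hagiwara23}. With symbols of about $\sqrt n$ qubits, the latter method has redundancy $O(\sqrt n)$. Logarithmic redundancy follows from the general existence theorem of Knill, Laflamme and Viola~\cite{klv}, which is based on Tverberg's theorem (see also~\cite{aab25}). Applied directly to one deletion, it gives $4\log n+O(1)$. We are not aware of an earlier lower bound that grows with $n$ and holds for all quantum deletion codes.

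In this paper we find the leading term of the optimal redundancy. The local dimension $q\ge2$ and the integer $t\ge1$ are fixed, and error correction is always exact. Our results, compared with earlier work in Table~\ref{tab:results}, are as follows:
\begin{enumerate}
\item Every quantum code correcting $t$ deletions, degenerate or not, has redundancy at least $t\log n-O(1)$ (Theorem~\ref{thm:bound}).
\item Partitioning a classical code gives quantum codes correcting $t$ deletions with redundancy $(3t-1)\log n+O(\log\log n)$. For $t=1$, no quantum code supported on a classical single-deletion code has a smaller leading term (Corollary~\ref{cor:multi} and Proposition~\ref{prop:barrier}).
\item There are quantum codes correcting a burst of at most $t$ deletions, and in particular a single deletion, with redundancy $\log n+O(\log\log n)$ (Theorem~\ref{thm:main}). By the first result, the leading term is optimal.
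\end{enumerate}

The third result is the main one. Its architecture comes from the classical burst-deletion codes of Wang, Tang, Sima, Gabrys and Farnoud~\cite{wang}, which build on~\cite{schoeny,lenz}. In those codes, a checksum on the occurrences of a dense pattern confines the burst to a short window. Local syndromes, summed over two families of blocks, then finish the correction with $O(\log\log n)$ further bits. We keep these two stages and replace the second by a quantum one. The new ingredient is a small family of unitaries on a block. Its average uses interference to cancel, exactly, the information that long runs would reveal.

\begin{table}[ht]
\centering
\caption{Redundancy of quantum deletion codes for fixed $q$ and $t$}
\label{tab:results}
\begin{tabular}{|l|l|l|}
\hline
 & Errors & Redundancy\\ \hline
\cite{ouyang,shibayama,aab23} & $\le t$ deletions & $n\log q-O(\log n)$\\ \hline
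\cite{hagiwara23}, with long symbols & $\le t$ deletions & $O(\sqrt n)$\\ \hline
\cite{klv}, applied directly & burst of $\le t$ & $4\log n+O(1)$\\ \hline
\textbf{This work} & $\le t$ deletions & $(3t-1)\log n+O(\log\log n)$\\ \hline
\textbf{This work} & burst of $\le t$ & $\log n+O(\log\log n)$\\ \hline
\textbf{This work} (lower bound) & $\le t$ deletions & $t\log n-O(1)$\\ \hline
\textbf{This work} (lower bound) & burst of $\le t$ & $\log n-O(1)$\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the notation, collects the known results that we use, and states the sphere-packing bound. Section~\ref{sec:classical} studies quantum codes obtained from classical ones. Section~\ref{sec:burst} contains the main construction, and Section~\ref{sec:conclusion} lists questions that remain open.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\Sigma_q=\{0,1,\dots,q-1\}$, with addition modulo $q$. We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. Words are set in bold, and $\bx_I$ is the restriction of $\bx$ to a set $I$ of positions. A word has \emph{period} $s$ if $x_i=x_{i+s}$ whenever both symbols exist. Logarithms are binary unless a base is shown. Implied constants may depend on $q$ and $t$.

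For a finite set $\cB$, let $\C^{\cB}$ be the Hilbert space with orthonormal basis $\{\ket{\bx}:\bx\in\cB\}$, and let $\cH_n=\C^{\Sigma_q^n}$. A quantum code of length $n$ is a nonzero subspace $\cQ\subseteq\cH_n$. Its redundancy is $\log(q^n/\dim\cQ)$, and $\Pi$ denotes the orthogonal projection onto it. An operator is \emph{scalar} if it is a multiple of the identity $\Id$.

Deleting a set $P\subseteq[n]$ of qudits is the partial trace over $P$. Its Kraus operators are $E_{P,\ba}:\cH_n\to\cH_{n-|P|}$ for $\ba\in\Sigma_q^{|P|}$. Here $E_{P,\ba}\ket{\bx}=\ket{\bx_{[n]\setminus P}}$ if $\bx_P=\ba$, and $E_{P,\ba}\ket{\bx}=0$ otherwise. A code \emph{corrects} a family $\cP$ of sets if one recovery channel restores every code state after the deletion of any $P\in\cP$. The decoder sees the number of remaining qudits, but not $P$. A \emph{$t$-deletion code} corrects all sets of size at most $t$. A \emph{$t$-burst code} corrects all intervals of size at most $t$. The two notions agree when $t=1$.

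\begin{theorem}[Knill--Laflamme~\cite{kl}]\label{thm:kl}
A code corrects $\cP$ if and only if $\Pi E_{P',\ba'}^\dagger E_{P,\ba}\Pi$ is a multiple of $\Pi$ for all $P,P'\in\cP$ of equal size and all $\ba,\ba'$.
\end{theorem}

For bursts, these products have a simple form. Let $I$ be an interval, let $1\le s\le\min(t,|I|)$, and let $\bal,\bbe\in\Sigma_q^s$. The \emph{shift operator} with interval $I$ and step $s$ is
\[
T_{I,\bal,\bbe}=\sum_{\bv\in\Sigma_q^{|I|-s}}\ket{\bv\bbe}\bra{\bal\bv},
\]
acting on the qudits in $I$ and extended by the identity elsewhere. For $p\le p'$ we have
\[
E_{[p',p'+s-1],\bbe}^\dagger E_{[p,p+s-1],\bal}=T_{[p,p'+s-1],\bal,\bbe},
\]
and the products with $p>p'$ are adjoints of these. Hence $\cQ$ is a $t$-burst code if and only if $\Pi T\Pi$ is a multiple of $\Pi$ for every shift operator $T$.

Put $D_T(\bx)=\ent{\bx}{T}{\bx}$. This is $1$ if $\bx_I$ has period $s$, begins with $\bal$ and ends with $\bbe$, and it is $0$ otherwise. At most one word $\bpi$ of length $|I|$ has these three properties. If there is one, we call $T$ \emph{periodic} and write $T=(I,s,\bpi)$.

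\begin{lemma}\label{lem:split}
Let $I$ be the union of two adjacent nonempty intervals $I_1<I_2$. Then $T_{I,\bal,\bbe}$ is a sum of terms $T_1\otimes T_2$, where $T_1$ and $T_2$ are shift operators with intervals $I_1$ and $I_2$.
\end{lemma}
\begin{proof}
A matrix unit $\ket{\bga'}\bra{\bga}$ on an interval of at most $t$ qudits is a shift operator. This settles the case $|I_1|,|I_2|<s$. If $|I_1|,|I_2|\ge s$, then $T_{I,\bal,\bbe}=\sum_{\bga\in\Sigma_q^s}T_{I_1,\bal,\bga}\otimes T_{I_2,\bga,\bbe}$. If $|I_1|<s\le|I_2|$, write $\bal=\bal_1\bal_2$ with $|\bal_1|=|I_1|$. Then $T_{I,\bal,\bbe}=\sum_{\bga\in\Sigma_q^{|I_1|}}\ket{\bga}\bra{\bal_1}\otimes T_{I_2,\bal_2\bga,\bbe}$. The remaining case is symmetric.
\end{proof}

Besides Hoeffding's inequality, we rely on three standard results.

\begin{theorem}[Tverberg~\cite{tverberg}]\label{thm:tverberg}
Any family of at least $(K-1)(D+1)+1$ points in $\mathbb{R}^D$ can be partitioned into $K$ parts whose convex hulls have a common point.
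\end{theorem}

\begin{theorem}[Matrix Chernoff bound~\cite{tropp}]\label{thm:chernoff}
Let $L_1,\dots,L_S$ be independent random positive semidefinite matrices of order $D$ and norm at most $2$. Let $\xi$ be the least eigenvalue of $\sum_j\mathbb{E}L_j$. Then the least eigenvalue of $\sum_jL_j$ exceeds $\xi/2$ with probability at least $1-De^{-\xi/16}$.
\end{theorem}

\begin{theorem}[Gale~\cite{gale}]\label{thm:gale}
Let $F$ be a real function with sum zero on the vertices of a directed multigraph. Suppose that for every vertex set $X$, at least $|\sum_{x\in X}F(x)|$ edges have exactly one end in $X$. Then the edges can be given values in $[-1,1]$ so that, at every vertex $x$, the sum over outgoing edges minus the sum over incoming edges is $F(x)$.
\end{theorem}

Our first result is the quantum version of Levenshtein's bound. It is proved in the Appendix.

\begin{theorem}\label{thm:bound}
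Every quantum $t$-deletion code $\cQ\subseteq\cH_n$ satisfies
\[
\dim\cQ\le(1+o(1))\,\frac{t!\,q^{n-t}}{(q-1)^t\,n^t}.
\]
\end{theorem}

This is smaller than the classical asymptotic bound~\cite{lev02} by the factor $q^t$. A $t$-burst code corrects one deletion, so its redundancy is at least $\log n+\log(q(q-1))-o(1)$.

\section{Quantum codes obtained from classical deletion codes}\label{sec:classical}

In this section we examine the direct route from classical to quantum codes. Subsection~\ref{subsec:partition} applies the method of~\cite{klv} to deletions. It also provides a short code that will protect the checksums in Section~\ref{sec:burst}. Subsection~\ref{subsec:barrier} shows that this route cannot reach the bound of Theorem~\ref{thm:bound}.

\subsection{Partitioning a classical code}\label{subsec:partition}

We say that $\cC\subseteq\Sigma_q^n$ corrects $\cP$ if two distinct codewords never become equal when a set from $\cP$ is deleted from each.

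\begin{lemma}[The argument of~\cite{klv}]\label{lem:klv}
Suppose that $\cC$ corrects $\cP$, and that at most $D$ of the products in Theorem~\ref{thm:kl} have a nonzero diagonal entry at some word of $\cC$. Then $\C^{\cC}$ contains a quantum code of dimension at least $|\cC|/(D+1)$ that corrects $\cP$.
\end{lemma}
\begin{proof}
Map each $\bx\in\cC$ to the vector in $\mathbb{R}^D$ of its diagonal entries. Apply Theorem~\ref{thm:tverberg} with $K=\lceil|\cC|/(D+1)\rceil$. We obtain parts $\cC_1,\dots,\cC_K$, and a probability distribution $(\rho_{\bx})$ on each part, such that all $K$ weighted means agree. Put $\ket{\psi_j}=\sum_{\bx\in\cC_j}\sqrt{\rho_{\bx}}\ket{\bx}$. The products have no entries between distinct words of $\cC$, so the span of the $\ket{\psi_j}$ satisfies Theorem~\ref{thm:kl}.
\end{proof}

\begin{corollary}\label{cor:short}
There are quantum $t$-burst codes of length $n$ and dimension $\Omega(q^n/n^4)$.
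\end{corollary}
\begin{proof}
Each word can be confused with $O(n^2)$ others, so a greedy classical code has $\Omega(q^n/n^2)$ words. There are $O(n^2)$ products in total.
\end{proof}

\begin{corollary}\label{cor:multi}
There are quantum $t$-deletion codes with redundancy at most $(3t-1)\log n+O(\log\log n)$.
\end{corollary}
\begin{proof}
Classical $t$-deletion codes with redundancy $(2t-1)\log n+O(\log\log n)$ exist, by~\cite{ten} for $t=1$ and by En Gad~\cite{engad} for $t\ge2$. Let $L=\lceil(2t+1)\log_qn\rceil+t$. At most $tq^n/n^{2t}$ words contain a substring of length $L$ with a period in $[t]$. Removing them from the code costs $o(1)$ bits.

Suppose that deleting $P=\{p_1<\dots<p_s\}$ and deleting $P'=\{p'_1<\dots<p'_s\}$ from a remaining codeword $\bx$ give the same result. The $h$th surviving symbol is at position $h+\delta(h)$ or $h+\delta'(h)$, respectively, where $\delta(h)=|\{i:p_i-i<h\}|$ and $\delta'$ is defined likewise. If $p_i<p_i'$, then $\delta(h)>\delta'(h)$ for all $h\in[p_i-i+1,p'_i-i]$. This range splits into at most $2t+1$ intervals on which $\delta$ and $\delta'$ are constant. Each of them yields a longer substring of $\bx$ with period $\delta-\delta'\in[t]$, so each has length less than $L$. By symmetry, $|p_i-p_i'|\le(2t+1)L$ for all $i$. Lemma~\ref{lem:klv} therefore applies with $D=O(n^t\log^tn)$.
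\end{proof}

\subsection{A limitation of classical supports}\label{subsec:barrier}

For one deletion, Corollary~\ref{cor:multi} pays $\log n$ for the classical code and another $\log n$ to hide the runs. As long as the support is a classical code, the second payment is unavoidable.

\begin{proposition}\label{prop:barrier}
Let $\cC\subseteq\Sigma_q^n$ be a classical single-deletion code. Every quantum single-deletion code $\cQ\subseteq\C^{\cC}$ has redundancy at least $2\log n-O(\log\log n)$.
\end{proposition}
\begin{proof}
Let $\ell=\lfloor\log_q(n/\log^3n)\rfloor$. For an interval $I$ of length $\ell$, let $Z_I$ be the projection onto the span of the words of $\cC$ with $\bx_I=0^\ell$. The operator $T_{I,0,0}$ has no entries between distinct words of $\cC$. Hence $\Pi Z_I\Pi=\Pi T_{I,0,0}\Pi=c_I\Pi$ for some $c_I\ge0$.

Suppose that some $c_I>0$. Then $Z_I$ is injective on $\cQ$, so $\dim\cQ\le|\{\bx\in\cC:\bx_I=0^\ell\}|$. One side of $I$ has length $n'\ge(n-\ell)/2$. Once the other side is fixed, these words form a single-deletion code of length $n'$, which has $O(q^{n'}/n')$ words~\cite{lev02}. Thus $\dim\cQ=O(q^{n-\ell}/n)=O(q^n\log^3n/n^2)$.

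If all $c_I=0$, then $\cQ$ is supported on words that do not contain $0^\ell$. In that case $\dim\cQ\le q^n(1-q^{-\ell})^{\lfloor n/\ell\rfloor}=q^ne^{-\Omega(\log^2n)}$.
\end{proof}

\section{Quantum $t$-burst codes}\label{sec:burst}

In this section we construct quantum $t$-burst codes with redundancy $\log n+O(\log\log n)$. We cut most of the codeword into blocks of polylogarithmic length and store a few checksums in a short protected tail. The checksum of Subsection~\ref{subsec:locate} removes every shift operator that meets three or more blocks. What remains is a local problem.

The classical solution would be to add local syndromes that separate all confusable blocks. By Proposition~\ref{prop:barrier}, we should not expect this to be enough. We therefore leave certain pairs of confusable blocks unseparated on purpose. These pairs, described in Subsection~\ref{subsec:twins}, are invisible to the locating checksum. In Subsection~\ref{subsec:average} we put them in superposition and tune the phases so that every shift operator on a block becomes scalar. Subsection~\ref{subsec:overall} assembles the code.

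Throughout, $n$ is sufficiently large, and
\[
g=2t+2,\qquad \kappa=2g+3t+2,\qquad \lambda=\lceil3\log_qn\rceil,\qquad b=\lceil\log^3n\rceil .
\]
Let $k$ be the least integer with $k\ge\kappa+\log_q(4\lambda)$ and $k\equiv1\pmod{t+1}$. Thus $k=\Theta(\log\log n)$ and $q^k=O(\log n)$.

\subsection{Locating the burst of deletions}\label{subsec:locate}

We use the pattern
\[
\bw=1\,(10^t)^{(k-1)/(t+1)}\in\Sigma_q^k,
\]
which has two properties.
\begin{itemize}
\item[(W1)] Two occurrences of $\bw$ cannot overlap. Indeed, $\bw$ ends with $0$, and $11$ appears in it only at the beginning.
\item[(W2)] No substring of $\bw$ of length $2t+1$ has a period in $[t]$, because each of them contains $10^t$.
\end{itemize}

Let $\cM$ be the additive group of words in $\Sigma_q^b$ with period $\kappa$. We call them \emph{masks}. There are $q^\kappa$ of them. Let $\cB$ be the set of $\by\in\Sigma_q^b$ such that, for every $\bmu\in\cM$, the word $\by+\bmu$ contains at least $7k$ occurrences of $\bw$ and has no substring of length $\lambda+1$ with a period in $[t]$. Note that $\cB+\bmu=\cB$ for every mask $\bmu$.

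\begin{lemma}\label{lem:size}
$|\cB|\ge(1-1/n)q^b$.
\end{lemma}
\begin{proof}
Fix $\bmu$ and choose $\by$ uniformly. A forbidden periodic substring appears with probability at most $btq^{t-\lambda}=O(b/n^3)$. Next, divide the block into $7k$ segments, each containing $\lfloor b/(7k^2)\rfloor$ disjoint windows of length $k$. The probability that some segment does not contain $\bw$ is at most $7k\exp(-q^{-k}\lfloor b/(7k^2)\rfloor)=n^{-\omega(1)}$. A union bound over the masks completes the proof.
\end{proof}

For a word $\bx$, let $n_{\bw}(\bx)$ be the number of occurrences of $\bw$ in $\bx$, and let $S_{\bw}(\bx)$ be the sum of their starting positions. Occurrences that cross a block boundary are included. Define
\[
H(\bx)=\big(n_{\bw}(\bx)\bmod4,\ S_{\bw}(\bx)\bmod3n\big).
\]
The next lemma is a variant of the locating code of Lenz and Polyanskii~\cite{lenz}, which is also the first stage in~\cite{wang}. We prove it in the form that we need.

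\begin{lemma}\label{lem:locate}
Let $Nb\le n$ and $\bx,\bx'\in\cB^N$. Suppose that $\ent{\bx'}{T}{\bx}\ne0$ for a shift operator $T$ whose interval meets at least three blocks. Then $H(\bx)\ne H(\bx')$.
\end{lemma}
\begin{proof}
Let $T$ have step $s$ and interval $[p,p'+s-1]$. Then $\bx$ and $\bx'$ arise from a common word $\by$ by inserting $s$ symbols at positions $p$ and $p'$, respectively. Let $R(p)$ be the number of occurrences of $\bw$ in $\by$ that start at position $p$ or later. The insertion at $p$ moves these by $s$. By (W1), it destroys at most one occurrence and creates at most two, and each of these starts at distance less than $k$ from $p$. Therefore
\[
n_{\bw}(\bx)=n_{\bw}(\by)+\nu,\qquad S_{\bw}(\bx)=S_{\bw}(\by)+sR(p)+\nu p+\eta,
\]
with $\nu\in\{-1,0,1,2\}$ and $|\eta|<3k$. The same holds for $\bx'$ with $p',\nu',\eta'$. If $\nu\ne\nu'$, the first components of $H$ differ. Otherwise,
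\[
\Delta:=S_{\bw}(\bx)-S_{\bw}(\bx')=s\big(R(p)-R(p')\big)-\nu(p'-p)+\eta-\eta'.
\]
The interval contains a whole block of $\bx$. All but at most one of the occurrences in that block lie in $\bx_{[p+s,p'+s-1]}=\by_{[p,p'-1]}$. Thus $R(p)-R(p')\ge6k$ and $p'-p\ge b-t$. By (W1) we also have $s(R(p)-R(p'))\le t((p'-p)/k+1)\le(p'-p)/2$.

If $\nu\le0$, then $\Delta>0$. If $\nu\ge1$, then $\Delta<6k-(p'-p)/2<0$. In both cases $0<|\Delta|<3n$, so the second components of $H$ differ.
\end{proof}

\subsection{Twin blocks}\label{subsec:twins}

We now work inside one block, with positions $[b]$. A \emph{target} is a periodic shift operator $J=(I,s,\bpi)$ with $\kappa<|I|\le\lambda$. These are the operators whose diagonal will have to be cancelled by interference. A \emph{type} is a triple $\tau=(J,i_0,i_1)$, where $J$ is a target and $i_0,i_1\in\{0,1\}$. The number $\Gamma$ of types is $O(b\lambda)$.

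Fix a type. Write $I=[p_0,p_1]$, $f_0=p_0+g$ and $f_1=p_1-g$. Let $\bA=(A_h)_{h\in\Z}$ be the sequence with period $s$ and $\bA_I=\bpi$. An ordered pair $(\by,\by')\in\cB^2$ is a pair of \emph{$\tau$-twins} if the following hold.
\begin{itemize}
\item[(T1)] The words $\by$ and $\by'$ agree outside $[f_0,f_1]$. Both agree with $\bA$ on $[p_0+i_0,f_0-1]$ and on $[f_1+1,p_1-i_1]$.
\item[(T2)] $y_h=A_h+1$ for $h\in\{p_0+i_0-1,\ p_1-i_1+1\}\cap[b]$.
\item[(T3)] $\by_{[f_0,f_1]}=\bA_{[f_0,f_0+s-1]}\,\bz$ and $\by'_{[f_0,f_1]}=\bz\,\bA_{[f_1-s+1,f_1]}$ for a word $\bz$ with $z_1=A_{f_0}+1$, with $z_2=\dots=z_{2t+1}=A_{f_0}$, and with last symbol $A_{f_1}+1$.
\item[(T4)] Neither $\by_I$ nor $\by'_I$ contains $\bw$.
\end{itemize}
The length of $\bz$ is $|I|-2g-s>2t+2$, so the requirements in (T3) are consistent. Let
\[
\cT(\tau)=\big\{([u,v],s,\bA_{[u,v]}):\ u\in[p_0+i_0,f_0],\ v\in[f_1,p_1-i_1]\big\}.
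\]
By inclusion and exclusion, every shift operator $T$ and every target $J$ satisfy
\begin{equation}\label{eq:incl}
\sum_{i_0,i_1\in\{0,1\}}(-1)^{i_0+i_1}\,\one\big[T\in\cT(J,i_0,i_1)\big]=\one[T=J].
\end{equation}

\begin{example}
Let $q=2$, $t=1$, $\bpi=0^{14}$ and $i_0=i_1=0$. With $\bz=10011$ we get
\[
\by_I=0000\,0\,\underline{10011}\,0000,\qquad \by'_I=0000\,\underline{10011}\,0\,0000,
\]
and the symbols next to $I$ are ones. To turn $\by$ into $\by'$, delete any of the five zeros to the left of $\bz$ and insert a zero at any of five positions to its right. These $25$ moves form $\cT(\tau)$.
\end{example}

\begin{lemma}\label{lem:twins}
Let $\theta=q^{-\kappa-2}/4$. For every type $\tau$ the following hold.
\begin{enumerate}
\item[(a)] The pairs of $\tau$-twins are disjoint, and there are at least $\theta|\cB|$ of them.
\item[(b)] In any word, replacing a block by its twin does not change the set of occurrences of $\bw$.
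\item[(c)] If $(\by,\by')$ are $\tau$-twins and $T$ is a shift operator on the block, then $\ent{\by}{T}{\by'}=0$ and $\ent{\by'}{T}{\by}=\one[T\in\cT(\tau)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each member of a pair determines the other. First members have $A_{f_0}$ at position $f_0$, and second members have $A_{f_0}+1$ there. So the pairs are disjoint.

Conditions (T1)--(T3) prescribe at most $\kappa$ symbols of $\by$ inside $I$ and at most two outside. Choose the other symbols uniformly. In each of $\by_I$ and $\by'_I$, all but at most $\kappa$ symbols are independent and uniform. Hence (T4) fails with probability at most $2\lambda q^{\kappa-k}\le1/2$. By Lemma~\ref{lem:size}, at most $2q^b/n$ pairs have a member outside $\cB$. At least $q^{b-\kappa-2}/2-2q^b/n\ge\theta q^b$ pairs remain.

(b) Only an occurrence that meets $[f_0,f_1]$ could be affected. By (T4), such an occurrence would extend beyond $I$. It would then contain $[p_0+1,f_0-1]$ or $[f_1+1,p_1-1]$. In both twins these substrings have length $2t+1$ and period $s$, contrary to (W2).

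(c) Suppose that $T$ has interval $[u,v]$ and step $s'$, and that one of the two entries is nonzero. The twins differ at $f_0$ and at $f_1$, so $u\le f_0$ and $v\ge f_1$. It follows that $y'_h=y_{h+\sigma}$ whenever $h,h+\sigma\in[f_0,f_1]$. Here $\sigma=s'$ if the entry is $\ent{\by'}{T}{\by}$, and $\sigma=-s'$ if it is $\ent{\by}{T}{\by'}$. By (T3), $z_a=z_{a+\sigma-s}$ whenever both symbols exist. If $\sigma\ne s$, then $\bz$ has a period in $[2t]$, which its first $2t+1$ symbols rule out. Hence $\ent{\by}{T}{\by'}=0$ always, and $\ent{\by'}{T}{\by}\ne0$ forces $s'=s$.

Now let $s'=s$, $u\le f_0$ and $v\ge f_1$. The entry $\ent{\by'}{T}{\by}$ is $1$ exactly when $T=T_{[u,v],\bal,\bbe}$ with $\bal=\by_{[u,u+s-1]}$ and $\bbe=\by'_{[v-s+1,v]}$, and
\begin{equation}\label{eq:shift}
y'_h=y_{h+s}
\end{equation}
for all $h\in[u,v-s]$. By (T3), equation \eqref{eq:shift} holds for $h\in[f_0,f_1-s]$. The word $\by$ agrees with $\bA$ on $[p_0+i_0,f_0+s-1]$. So \eqref{eq:shift} holds for $h\in[p_0+i_0,f_0-1]$, and by (T2) it fails for $h=p_0+i_0-1$ if that position exists. Likewise, $\by'$ agrees with $\bA$ on $[f_1-s+1,p_1-i_1]$. So \eqref{eq:shift} holds for $h+s\in[f_1+1,p_1-i_1]$, and it fails for $h+s=p_1-i_1+1$ if that position exists. We therefore need $u\ge p_0+i_0$ and $v\le p_1-i_1$. In that case $\bal$ and $\bbe$ are the corresponding substrings of $\bA$, which means $T\in\cT(\tau)$.
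\end{proof}

\subsection{Correcting the burst within a block}\label{subsec:average}

For a map $\chi:\cB\to\Z_M$ and an operator $T$ on a block, let $T^\chi$ be the operator on $\C^{\cB}$ with entries
\[
\ent{\by'}{T^\chi}{\by}=\ent{\by'}{T}{\by}\cdot\one[\chi(\by)=\chi(\by')].
\]
This is what remains of $T$ once the syndrome $\chi$ has been recorded elsewhere. The following lemma takes the place of the $P$-bounded codes of~\cite{schoeny,wang}.

\begin{lemma}\label{lem:average}
There are a set $\cR$ of seeds and an integer $M$, with $|\cR|,M\le(\log n)^{O(1)}$, together with unitaries $U_r$ on $\C^{\cB}$ and maps $\chi_r:\cB\to\Z_M$ for $r\in\cR$, such that every shift operator $T$ on a block satisfies:
\begin{enumerate}
\item[(a)] if $\by\ne\by'$ and $\ent{\by'}{T^{\chi_r}}{\by}\ne0$, then $\by$ and $\by'$ are twins;
\item[(b)] the operator $\displaystyle\frac1{|\cR|}\sum_{r\in\cR}U_r^\dagger T^{\chi_r}U_r$ is scalar.
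\end{enumerate}
\end{lemma}

\begin{proof}
We first choose the syndromes. Random permutations then make the diagonal of each target almost constant, and a network flow gives phases that remove the remaining error. Put $d=|\cB|$.

\smallskip
\emph{Step 1: Syndromes.} Join two distinct words of $\cB$ if some shift operator has a nonzero entry between them, in either order. This graph has maximum degree at most $2tq^tb^2$. Let $M=4tq^tb^2+1$, and let $\chi^*$ be a proper coloring with $M$ colors. For each type $\tau$, contract the pairs of $\tau$-twins and color the resulting graph properly with $M$ colors. This gives a map $\chi^\tau$ under which adjacent words have the same color exactly when they are $\tau$-twins. Regard $D_T$ as a diagonal operator. By Lemma~\ref{lem:twins}(c),
\begin{equation}\label{eq:colored}
T^{\chi^*}=D_T,\qquad
T^{\chi^\tau}=D_T+\one[T\in\cT(\tau)]\sum_{\tau\text{-twins }(\by,\by')}\ket{\by'}\bra{\by}.
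\end{equation}
Each $\chi_r$ will be one of these maps, so (a) holds.

\smallskip
\emph{Step 2: Permutations.} Let $\epsilon=\theta/(4\Gamma|\cM|)$ and $S=\lceil b^2/\epsilon^2\rceil$. For each type $\tau$ and each $j\in[S]$ we choose a permutation $\omega_{\tau j}$ of $\cB$. Let $\tilde\omega_{\tau j}(\bx)$ be the $\tau$-twin of $\omega_{\tau j}(\bx)$ if it has one, and $\omega_{\tau j}(\bx)$ itself otherwise. By Lemma~\ref{lem:twins}(a), $\tilde\omega_{\tau j}$ is also a permutation. Define
\[
m_T(\bx)=\frac1{2\Gamma S|\cM|}\sum_{\tau,\,j,\,\bmu}\Big(D_T\big(\omega_{\tau j}(\bx)+\bmu\big)+D_T\big(\tilde\omega_{\tau j}(\bx)+\bmu\big)\Big),
\qquad c_T=\frac1d\sum_{\by\in\cB}D_T(\by).
\]
Since $\cB$ is invariant under masks,
\begin{equation}\label{eq:sumzero}
\sum_{\bx\in\cB}\big(c_T-m_T(\bx)\big)=0 .
\end{equation}
Let $G_\tau$ be the directed multigraph on $\cB$ that has one edge from $\omega_{\tau j}^{-1}(\by)$ to $\omega_{\tau j}^{-1}(\by')$ for every $j\in[S]$ and every pair $(\by,\by')$ of $\tau$-twins.

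\begin{claim}\label{cl:random}
The permutations can be chosen so that
\begin{enumerate}
\item[(i)] $|c_J-m_J(\bx)|\le\epsilon$ for every target $J$ and every $\bx\in\cB$;
\item[(ii)] for every $\tau$ and every $X\subseteq\cB$, at least $\frac{\theta S}2\min(|X|,d-|X|)$ edges of $G_\tau$ have exactly one end in $X$.
\end{enumerate}
\end{claim}

To prove the claim, choose the permutations independently and uniformly. For fixed $J$ and $\bx$, the number $m_J(\bx)$ is the average of $\Gamma S$ independent variables in $[0,1]$, each with mean $c_J$. By Hoeffding's inequality, (i) fails with probability at most $2\Gamma d\,e^{-2\epsilon^2S}$. This is $o(1)$, since $d\le q^b$ and $\epsilon^2S\ge b^2$.

For (ii), fix $\tau$. The edges with a given $j$ form a matching. Its Laplacian
\[
L_j=\sum_{\text{edges }(\bx,\bx')}(\ket{\bx}-\ket{\bx'})(\bra{\bx}-\bra{\bx'})
\]
has norm at most $2$. Restrict it to the vectors with coordinate sum zero. On this space, a uniformly random edge contributes $\frac2{d-1}\Id$ in expectation, so $\mathbb{E}L_j\succeq2\theta\,\Id$ by Lemma~\ref{lem:twins}(a). By Theorem~\ref{thm:chernoff}, $\sum_jL_j\succeq\theta S\,\Id$ for all $\tau$, except with probability at most $\Gamma d\,e^{-\theta S/8}=o(1)$. Evaluate this quadratic form at the indicator vector of $X$ minus its mean. We find that at least $\theta S|X|(d-|X|)/d$ edges have exactly one end in $X$, which gives (ii). This proves the claim, and we fix such permutations.

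\smallskip
\emph{Step 3: Phases.} For $\tau=(J,i_0,i_1)$, put
\begin{equation}\label{eq:F}
F_\tau(\bx)=(-1)^{i_0+i_1}\,2\Gamma S|\cM|\,\big(c_J-m_J(\bx)\big).
\end{equation}
By \eqref{eq:sumzero} this function has sum zero, and $|F_\tau|\le\theta S/2$ by Claim~\ref{cl:random}(i). Consequently $|\sum_{\bx\in X}F_\tau(\bx)|\le\frac{\theta S}2\min(|X|,d-|X|)$ for every $X$. Claim~\ref{cl:random}(ii) and Theorem~\ref{thm:gale} now give an angle $\varphi_e$ for each edge $e$ of $G_\tau$ such that
\begin{equation}\label{eq:flow}
\sum_{e\text{ leaving }\bx}\cos\varphi_e-\sum_{e\text{ entering }\bx}\cos\varphi_e=F_\tau(\bx)\qquad\text{for all }\bx\in\cB .
\end{equation}

\smallskip
\emph{Step 4: Unitaries.} A seed is a tuple $r=(\tau,j,\bmu,\zeta,\zeta')$, where $\tau$ is a type, $j\in[S]$, $\bmu\in\cM$ and $\zeta,\zeta'\in\{\pm1\}$. Thus $|\cR|=4\Gamma S|\cM|=(\log n)^{O(1)}$. Let $\chi_r=\chi^\tau$ if $\bmu=\bm0$, and let $\chi_r=\chi^*$ otherwise.

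Define a unitary $W_r$ as follows. If $\omega_{\tau j}(\bx)$ has no $\tau$-twin, put $W_r\ket{\bx}=\ket{\omega_{\tau j}(\bx)}$. If $(\by,\by')=(\omega_{\tau j}(\bx),\omega_{\tau j}(\bx'))$ are $\tau$-twins and $e$ is the corresponding edge, put
\[
W_r\ket{\bx}=\frac{\ket{\by}+\exp(\mathrm{i}\zeta\varphi_e)\ket{\by'}}{\sqrt2},\qquad
W_r\ket{\bx'}=\zeta'\,\frac{\ket{\by}-\exp(\mathrm{i}\zeta\varphi_e)\ket{\by'}}{\sqrt2}.
\]
Finally, let $U_r=X_{\bmu}W_r$, where $X_{\bmu}\ket{\by}=\ket{\by+\bmu}$.

Fix $T$. By \eqref{eq:colored}, the operator $X_{\bmu}^\dagger T^{\chi_r}X_{\bmu}$ has off-diagonal entries only between $\tau$-twins. So $U_r^\dagger T^{\chi_r}U_r$ has off-diagonal entries only between the two ends $\bx,\bx'$ of an edge as above. These entries change sign with $\zeta'$, so the average in (b) is diagonal.

We compute its diagonal. The term $D_T$ in \eqref{eq:colored} contributes exactly $m_T(\bx)$ at $\bx$. The second term is present only if $\bmu=\bm0$ and $T\in\cT(\tau)$. It then contributes $\frac12\exp(-\mathrm{i}\zeta\varphi_e)$ at the tail of $e$ and the negative of this at the head. Averaging over $\zeta$ turns these values into $\pm\frac12\cos\varphi_e$. By \eqref{eq:flow}, the diagonal entry at $\bx$ is therefore
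\[
m_T(\bx)+\frac1{2\Gamma S|\cM|}\sum_{\tau:\,T\in\cT(\tau)}F_\tau(\bx).
\]
By \eqref{eq:F} and \eqref{eq:incl}, this equals $c_T$ if $T$ is a target, and it equals $m_T(\bx)$ otherwise.

It remains to see that $m_T$ is constant when $T$ is not a target. Let $I$ be the interval of $T$. If $T$ is not periodic, or if $|I|>\lambda$, then $D_T$ vanishes on $\cB$ and $m_T=0$. If $T$ is periodic and $|I|\le\kappa$, then the restriction of a uniform mask to $I$ is uniform, and $m_T=q^{-|I|}$. This proves (b).
\end{proof}

\subsection{Overall construction}\label{subsec:overall}

Write $n=Nb+n_1$ with $b\le n_1<2b$. All even-numbered blocks will share a seed $r_0$, and all odd-numbered blocks will share a seed $r_1$. As in~\cite{wang}, we store only two sums of the local syndromes. For $\bm r=(r_0,r_1)\in\cR^2$ and $\bx=\bx^{(1)}\cdots\bx^{(N)}\in\cB^N$, define
\[
U_{\bm r}=\bigotimes_{\ell=1}^NU_{r_{\ell\bmod2}},\qquad
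\Phi_{\bm r}(\bx)=\Big(H(\bx),\ \sum_{\ell\text{ even}}\chi_{r_0}(\bx^{(\ell)}),\ \sum_{\ell\text{ odd}}\chi_{r_1}(\bx^{(\ell)})\Big).
\]
The pair $(\bm r,\Phi_{\bm r}(\bx))$ lies in $\cZ=\cR^2\times\Z_4\times\Z_{3n}\times\Z_M^2$, and $|\cZ|\le n(\log n)^{O(1)}$. Define an isometry $V:\C^{\cB^N}\to\cH_{Nb}\otimes\C^{\cZ}$ by
\[
V\ket\psi=\frac1{|\cR|}\sum_{\bm r\in\cR^2}\ \sum_{\bx\in\cB^N}\ent{\bx}{U_{\bm r}}{\psi}\ \ket{\bx}\otimes\ket{\bm r,\Phi_{\bm r}(\bx)} .
\]

\begin{lemma}\label{lem:V}
For every shift operator $T$ on $\cH_{Nb}$, the operator $V^\dagger(T\otimes\Id)V$ is scalar.
\end{lemma}
\begin{proof}
For an operator $Y$ on $\cH_{Nb}$, let $[Y]_{\bm r}$ be the operator on $\C^{\cB^N}$ with entries $\ent{\bx'}{Y}{\bx}\cdot\one[\Phi_{\bm r}(\bx)=\Phi_{\bm r}(\bx')]$. The definition of $V$ gives
\begin{equation}\label{eq:VTV}
V^\dagger(Y\otimes\Id)V=\frac1{|\cR|^2}\sum_{\bm r\in\cR^2}U_{\bm r}^\dagger\,[Y]_{\bm r}\,U_{\bm r}.
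\end{equation}
If the interval of $T$ meets at least three blocks, then $[T]_{\bm r}=0$ by Lemma~\ref{lem:locate}.

Suppose that it meets exactly two blocks. By Lemma~\ref{lem:split}, it suffices to treat $Y=T_0\otimes T_1$, where $T_0$ is a shift operator on an even block and $T_1$ is a shift operator on an adjacent odd block. Let $\ent{\bx'}{Y}{\bx}\ne0$. Then $\bx$ and $\bx'$ agree in all other blocks. Hence the two sums in $\Phi_{\bm r}$ agree exactly when $\chi_{r_0}$ agrees on the even block and $\chi_{r_1}$ agrees on the odd block. When this happens, Lemma~\ref{lem:average}(a) shows that each of the two blocks is unchanged or is replaced by a twin. Then $H(\bx)=H(\bx')$ by Lemma~\ref{lem:twins}(b). We conclude that
\[
[Y]_{\bm r}=T_0^{\chi_{r_0}}\otimes T_1^{\chi_{r_1}},
\]
with the identity on the other blocks. On those blocks the unitaries in \eqref{eq:VTV} cancel. The average over $(r_0,r_1)$ is thus the tensor product of two averages, and both are scalar by Lemma~\ref{lem:average}(b). If the interval lies in one block, the same argument applies with a single factor.
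\end{proof}

\begin{theorem}\label{thm:main}
For all fixed $q\ge2$ and $t\ge1$, there is a quantum $t$-burst code $\cQ\subseteq\cH_n$ with redundancy at most $\log n+O(\log\log n)$. The least redundancy of a quantum $t$-burst code, and in particular of a quantum single-deletion code, lies between $\log n-O(1)$ and $\log n+O(\log\log n)$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:short}, there is a $t$-burst code $\cQ_1\subseteq\cH_{n_1}$ of dimension $\Omega(q^{n_1}/n_1^4)$. Since $n_1\ge\log^3n$, this dimension exceeds $|\cZ|$. Let $K_1=\lfloor\dim\cQ_1/|\cZ|\rfloor$, and fix an isometry $V_1:\C^{\cZ}\otimes\C^{K_1}\to\cQ_1$. Let $\cQ$ be the image of the isometry
\[
(\Id\otimes V_1)(V\otimes\Id):\ \C^{\cB^N}\otimes\C^{K_1}\longrightarrow\cH_{Nb}\otimes\cH_{n_1}=\cH_n .
\]

By Lemma~\ref{lem:split}, a shift operator on $\cH_n$ is a sum of terms $T\otimes T'$. Here $T$ acts on the first $Nb$ qudits, $T'$ acts on the last $n_1$, and each is a shift operator or the identity. Since $\cQ_1$ is a $t$-burst code, $V_1^\dagger T'V_1=c\,\Id$ for some $c$. Conjugating $T\otimes T'$ by the encoding isometry therefore gives $c\,V^\dagger(T\otimes\Id)V\otimes\Id$, which is scalar by Lemma~\ref{lem:V}. Thus $\cQ$ is a $t$-burst code.

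By Lemma~\ref{lem:size},
\[
\dim\cQ=|\cB|^NK_1\ge(1-1/n)^Nq^{Nb}\cdot\Omega\Big(\frac{q^{n_1}}{n_1^4\,|\cZ|}\Big)\ge\frac{q^n}{n(\log n)^{O(1)}} .
\]
The lower bound on the redundancy is Theorem~\ref{thm:bound} for one deletion.
\end{proof}

\textit{Remark:} The register $\C^{\cZ}$ is entangled with the blocks and has to be protected as quantum information. Repeating it would multiply the leading term. This is why we encode it, together with further message qudits, in the code $\cQ_1$, whose own redundancy is only $O(\log\log n)$.

\section{Conclusion}\label{sec:conclusion}

We have shown that exact correction of one quantum deletion, or of one burst of bounded length, costs $(1+o(1))\log n$ redundant qubits, just as it costs $(1+o(1))\log n$ bits classically. Codes supported on a classical single-deletion code need twice as much, and our construction removes the difference by interference between confusable blocks. Several questions are not answered here:
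\begin{itemize}
\item \textit{\textbf{The second-order term}}: Classical codes correct a burst with redundancy $\log n+O(1)$~\cite{yege}. We do not know whether the term $O(\log\log n)$ in Theorem~\ref{thm:main} can be replaced by a constant.
\item \textit{\textbf{Efficient encoding and decoding}}: The unitaries in Lemma~\ref{lem:average} act on $\Theta(\log^3n)$ qudits and come from a probabilistic argument. We do not give polynomial-size circuits for them.
\item \textit{\textbf{Several arbitrary deletions}}: For $t\ge2$, our results place the leading coefficient between $t$ and $3t-1$. They do not determine it.
\end{itemize}

\appendix[Proof of Theorem~\ref{thm:bound}]

Degeneracy shows up as linear relations among the errors on the code. We show that a code with many such relations is very small. The tool is the leading-term argument familiar from the theory of Gr\"obner bases.

Let $K=\dim\cQ$. Let $\cJ$ be the set of pairs $J=(P,\ba)$ in which $P=\{p_1<\dots<p_t\}\subseteq[n-1]$ has no two consecutive elements and $\ba\in[q-1]^t$. Then
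\[
|\cJ|=(q-1)^t\binom{n-t}{t}=(1-o(1))\frac{(q-1)^tn^t}{t!}.
\]
Write $E_J=E_{P,\ba}$, and let $\rho$ be the dimension of the span of the operators $E_J\Pi$ with $J\in\cJ$.

\begin{claim}\label{cl:packing}
$\rho K\le q^{n-t}$.
\end{claim}
\begin{proof}
By Theorem~\ref{thm:kl}, the equation $F^\dagger F'=\langle F,F'\rangle\Pi$ defines an inner product on this span. The $\rho$ members of an orthonormal basis map $\cQ$ isometrically onto mutually orthogonal subspaces of $\cH_{n-t}$.
\end{proof}

Order $\cJ$ lexicographically by $(p_1,-a_1,p_2,-a_2,\dots,p_t,-a_t)$. A \emph{relation} is a vector $(u_J)$ with $\sum_Ju_JE_J\Pi=0$. The \emph{leading index} of a nonzero relation is the least $J$ with $u_J\ne0$. The relations form a space of dimension $|\cJ|-\rho$. By Gaussian elimination, the set $\cL$ of their leading indices has size $|\cJ|-\rho$.

We say that $\bx\in\Sigma_q^n$ \emph{matches} $(P,\ba)$ if $x_{p_i}=a_i$ and $x_{p_i+1}=0$ for all $i\in[t]$.

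\begin{claim}\label{cl:leading}
$K$ is at most the number of words that match no member of $\cL$.
\end{claim}
\begin{proof}
Let $\bx$ match $J=(P,\ba)\in\cL$, and let $u$ be a relation with leading index $J$. Put $\by=\bx_{[n]\setminus P}$. The vector
\[
\ket{\phi_{\bx}}=\sum_{J'\ge J}\overline{u_{J'}}\,E_{J'}^\dagger\ket{\by}
\]
is orthogonal to $\cQ$, and $E_J^\dagger\ket{\by}=\ket{\bx}$.

Let $J'=(P',\ba')>J$, and write $E_{J'}^\dagger\ket{\by}=\ket{\bx'}$. Let $i$ be the first index with $(p'_i,a'_i)\ne(p_i,a_i)$. Then $p_i'\ge p_i$, and the words $\bx$ and $\bx'$ agree before position $p_i$. If $p'_i=p_i$, then $x'_{p_i}=a'_i<a_i$. If $p'_i>p_i$, then $x'_{p_i}$ is the next unused symbol of $\by$. Since $p_i+1\notin P$, that symbol is $x_{p_i+1}=0<a_i$. In both cases $\bx'$ is lexicographically smaller than $\bx$.

Thus $\bx$ is the largest word in the support of $\ket{\phi_{\bx}}$. The vectors obtained from different words $\bx$ are therefore linearly independent. They all lie in $\cQ^\perp$, which has dimension $q^n-K$.
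\end{proof}

We now prove the theorem. If $|\cL|\le n^{t-1/2}$, then $\rho=(1-o(1))|\cJ|$, and Claim~\ref{cl:packing} gives the stated bound.

Suppose instead that $|\cL|>n^{t-1/2}$. Matching an index is a condition on $2t$ positions, and each position is involved in $O(n^{t-1})$ indices. A greedy choice therefore gives $\Omega(\sqrt n)$ members of $\cL$ that involve pairwise disjoint sets of positions. A uniformly random word matches each of them with probability $q^{-2t}$, and these events are independent. By Claim~\ref{cl:leading},
\[
K\le q^n\big(1-q^{-2t}\big)^{\Omega(\sqrt n)},
\]
which is smaller than the stated bound for large $n$. \hfill$\square$

\end{document}
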